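\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Locust Swarm Equilibria: Shape, Classification, and Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a horizontally uniform swarm that is subject to gravity and bounded below by the ground, the quasi-two-dimensional locust model of Bernoff and Topaz. Their simulations produced ``bubbles,'' in which a grounded group is separated from an airborne one. For Morse interactions with short-range repulsion, we prove that every swarm minimizer is either completely grounded or a bubble with exactly one airborne layer. For the repulsive model that they simulated, we find all swarm minimizers. Above a threshold mass they form a single curve, parametrized by the grounded mass and ending at a marginal state. We prove that every solution whose initial data have finite first moment and no airborne point masses converges to one point of the closed curve, and that every bubble on it other than the marginal one is dynamically stable. For large swarms we obtain explicit equations for the curve with exponentially small error. With total mass $M$ and gravity $g$, the least mass that must land is asymptotic to $\sqrt{egM/2}$, and the gap of the global minimizer tends to an explicit constant.
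\end{abstract}

\noindent\textbf{Key words.} swarm, equilibrium, aggregation equation, energy minimizer, comparison principle, Wiener--Hopf method, locust

\section{Introduction}\label{sec:intro}

Many animal groups keep a recognizable shape even though each member responds only to its neighbors and its surroundings. Desert locusts are a striking case. A migrating swarm has a dense carpet of insects on the ground and a flying group above it, with nearly empty air in between \cite{Uva}. Topaz, Bernoff, Logan, and Toolson \cite{TBLT} reproduced this \emph{bubble} in a two-dimensional particle model with gravity, an impenetrable ground, and the Morse interaction potential
\begin{equation}\label{eq:morse}
e^{-r}-GLe^{-r/L},\qquad 0\le G<1,\quad L>1 .
\end{equation}
Here $G$ and $L$ are the strength and range of attraction relative to repulsion.

Bernoff and Topaz \cite{BT} developed a variational theory of swarm equilibria and applied it to the bubble. Their exact one-dimensional solutions have no gap. They therefore introduced a \emph{quasi-two-dimensional} model, in which the swarm is planar but horizontally uniform. For pure repulsion they showed that the completely grounded state is the global minimizer up to a total mass $M_2$, and they identified a smaller threshold $M_1$. Their description of the airborne swarm comes from simulations. These suggest that for $M>M_1$ there is a continuum of stable bubbles of the same mass, and that for $M>M_2$ one of them is the global minimizer. They also state, without proof, that attraction leaves the behavior unchanged.

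Later work on swarms near boundaries has concerned other potentials. Well-posedness is known for semiconvex potentials \cite{WS,CSW}, a class that excludes the quasi-two-dimensional one. The closest study is that of Fetecau and Kovacic \cite{FK}. For Newtonian repulsion and quadratic attraction, where the interior density is constant, they found one-parameter families of disconnected equilibria. Those states are not energy minimizers, and their selection by the dynamics was studied largely by computation. Global minimizers of Coulomb and Riesz energies on a half-space with quadratic confinement were recently analyzed in \cite{FIT,BLY}.

There is also a literature on the connectedness of the support. Bernoff and Topaz excluded gaps for the one-dimensional Laplace potential by a convexity argument. Carrillo and Shu \cite{CS} excluded them by a maximum principle in the vacuum, under a sign condition on fourth derivatives of the potential. Our potentials need not satisfy that condition. Connectedness is not automatic, since Damelin and Shu \cite{DS} exhibit minimizers supported on two intervals. To our knowledge, the numerical picture of the locust bubble in \cite{BT} has not been proved.

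We address three questions about this model:
\begin{itemize}
\item What shapes can a stable swarm take, with or without attraction?
\item How many stable states have a given mass, and where does their continuum end?
\item Does an arbitrary swarm settle into one of these states?
\end{itemize}
We answer the first question for all parameters in \eqref{eq:morse}, and the other two for the repulsive model studied in \cite{BT}. In that model, for every $M>M_1$, there is a number $m_c$ such that exactly one bubble has grounded mass $m$ if $m_c\le m<M$, and none does otherwise. All but the one with $m=m_c$ are stable. Every swarm with finite mean height and no airborne point masses converges to one of these bubbles or to the completely grounded state.

Several of our tools are classical. We use the maximum principle in a vacuum region as in \cite{CS}, inversion of the logarithmic kernel \cite{Car}, comparison of potentials in the plane \cite{ST}, reflection as in the method of moving planes \cite{GNN}, the quantile form of the dynamics as in \cite{FR}, and Wiener--Hopf factorization \cite{Nob}. The main new steps are a force-balance argument that controls attraction and a comparison principle for bubbles.

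Section \ref{sec:form} sets up the model. Section \ref{sec:shape} determines the shape of equilibria for Morse interactions. Section \ref{sec:class} classifies them for repulsive interactions, Section \ref{sec:dyn} proves convergence and stability, and Section \ref{sec:large} treats large swarms. Each of these four sections closes with a precise statement of its results.

\section{Mathematical formulation}\label{sec:form}

\subsection{The quasi-two-dimensional model}

A swarm is a nonnegative measure $\mu$ of mass $M$ on the half-line of heights $x\ge0$. We write $\mu=m\delta_0+\rho$, where $m=\mu(\{0\})$ is the \emph{grounded mass} and $\rho$ is the \emph{airborne part}. Integrating \eqref{eq:morse} over the horizontal direction gives the potential
\[
Q(z)=Q_0(z)-GL^2Q_0(z/L),\qquad
Q_0(z)=\int_\R e^{-\sqrt{z^2+s^2}}\,ds=2|z|K_1(|z|),
\]
where $K_\nu$ and $I_\nu$ denote modified Bessel functions. With $\eps=1/L$, the social force is
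\begin{equation}\label{eq:chi}
\chi(z)=-Q'(z)=2z\,\bigl[K_0(|z|)-GK_0(\eps|z|)\bigr].
\end{equation}
For gravity $g>0$, the energy, the energy per unit test mass, and the velocity are
\[
W[\mu]=\frac12\iint Q(x-y)\,d\mu(x)\,d\mu(y)+g\int x\,d\mu,\qquad
\Lambda=U+gx,\qquad V=-\Lambda'=\chi*\mu-g,
\]
where $U=Q*\mu$.

The force $\chi$ is odd, bounded, and log-Lipschitz. The functions $Q$, $\chi$, and $Q''$ vanish at infinity. Hence $U$ and $V$ converge uniformly whenever swarms converge weakly, that is, against bounded continuous functions. The series for $K_0$ and $K_1$ give
\begin{equation}\label{eq:log}
Q''(z)=2(1-G)\log|z|+R(z),\qquad R\in H^2_{\rm loc}(\R).
\end{equation}
In particular, $Q''$ is bounded above. It follows that $\Lambda'$ is locally absolutely continuous and that its derivative
\[
\psi=Q''*\mu
\]
is upper semicontinuous, with values in $[-\infty,\infty)$.

\subsection{Equilibria and minimizers}\label{sec:min}

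Let $S=\supp\mu\cap(0,\infty)$. We call $\mu$ an \emph{equilibrium} if $\Lambda'=0$ on $S$. We will see that the velocity at the ground then points downward, so no further condition is needed there. We call a swarm \emph{diffuse} if $\rho$ has no atoms. A \emph{bubble} is a diffuse equilibrium with $m>0$ and $S=[a,b]$, where $0<a<b$. The number $a$ is its \emph{gap}.

We call $\mu$ a \emph{swarm minimizer} if every point of its support is a local minimum of $\Lambda$ on $[0,\infty)$. This is the notion of \cite{BT}, without the assumption that the support has finitely many components. Every swarm minimizer is a diffuse equilibrium. Indeed, $\psi$ tends to $-\infty$ at an airborne atom, so $\Lambda$ is strictly concave near it and cannot have a local minimum there.

The energy is quadratic, so for any two swarms of finite energy,
\begin{equation}\label{eq:expand}
W[\nu]-W[\mu]=\int\Lambda_\mu\,d(\nu-\mu)+\frac12\iint Q(x-y)\,d(\nu-\mu)(x)\,d(\nu-\mu)(y).
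\end{equation}
A global minimizer exists because $W$ is weakly lower semicontinuous and its sublevel sets are tight. Taking $\nu=(1-\tau)\mu+\tau M\delta_x$ with $\tau\downarrow0$ shows that its $\Lambda$ attains its minimum over $[0,\infty)$ at every point of the support. Thus a global minimizer is a swarm minimizer.

The thresholds of \cite{BT} are
\[
M_1=\frac{g}{\max_{z>0}\chi(z)},\qquad M_2=\frac{g}{\sup_{z>0}\,[Q(0)-Q(z)]/z}.
\]
For the grounded state $M\delta_0$, the minimum of $\Lambda$ is at the origin exactly when $M\le M_2$.

\section{Shape of equilibria with a Morse-type social force}\label{sec:shape}

In this section $0\le G<1$ and $L>1$ are arbitrary, and $\mu$ is a diffuse equilibrium with $\rho\ne0$. We show that $\mu$ is a bubble.

\subsection{The gap above the ground}

Since $\chi$ is odd, the social forces sum to zero, and so $\int\Lambda'\,d\mu=gM$. The airborne part contributes nothing to this integral. Therefore
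\begin{equation}\label{eq:weight}
m\,\Lambda'(0)=gM .
\end{equation}
Hence $m>0$ and $\Lambda'(0)>0$. The function $\Lambda'$ is continuous and tends to $g$ at infinity, so $S$ is a compact subset of $(0,\infty)$.

Because $\rho$ has no atoms, each $x\in S$ is a limit of other points $x_j\in S$. The mean of $\psi$ between $x$ and $x_j$ is zero. Upper semicontinuity now gives
\begin{equation}\label{eq:psipos}
\psi\ge0\quad\text{on } S.
\end{equation}

\subsection{Absence of gaps in the air}

We first derive a differential inequality for the force. For $\sigma,z>0$ we have $K_0(\sigma z)=\int_\sigma^\infty e^{-tz}(t^2-\sigma^2)^{-1/2}\,dt$. One integration by parts yields
\[
(\partial_z+\sigma)\,[zK_0(\sigma z)]=\int_\sigma^\infty \frac{t\,(t-\sigma)}{(t^2-\sigma^2)^{3/2}}\,e^{-tz}\,dt .
\]
Using this with $\sigma=1$ and $\sigma=\eps$ in \eqref{eq:chi}, we find for $z>0$ that
\begin{gather}
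\chi''+(1+\eps)\chi'+\eps\chi=-T,\label{eq:ode}\\
T(z)=2\int_\eps^\infty t\,(t-\eps)(t-1)\left[\frac{\mathbf 1_{\{t>1\}}}{(t^2-1)^{3/2}}-\frac{G}{(t^2-\eps^2)^{3/2}}\right]e^{-tz}\,dt.\nonumber
\end{gather}
The integrand is nonnegative for $t<1$ and positive for $t>1$. Thus $T>0$ and $T'<0$.

Suppose now that $S$ omits an interval $(\alpha,\beta)$ with $\alpha,\beta\in S$. Let $\mu_-$ and $\mu_+$ be the restrictions of $\mu$ to $[0,\alpha]$ and $[\beta,\infty)$. The upward force exerted by the lower group and the downward force exerted by the upper group are
\[
f_-(x)=\int\chi(x-y)\,d\mu_-(y)\quad(x\ge\alpha),\qquad
f_+(x)=\int\chi(y-x)\,d\mu_+(y)\quad(x\le\beta).
\]
On $[\alpha,\beta]$ we have
\[
\Lambda'=g-f_-+f_+,\qquad \psi=f_+'-f_-' .
\]
Both $f_-$ and $f_+$ are $C^1$ up to the endpoints. To see this, apply monotone convergence to the logarithm in \eqref{eq:log}, and note that the limits are finite by \eqref{eq:psipos}. Integrating $\Lambda'=0$ against $\mu_+$ shows that the lower group carries the weight of the upper one:
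\begin{equation}\label{eq:carry}
\int f_-\,d\mu_+=\int f_+\,d\mu_-=g\,\mu_+(\R)>0 .
\end{equation}

By \eqref{eq:ode}, $f_-''+(1+\eps)f_-'+\eps f_-<0$ on $(\alpha,\infty)$. Variation of constants gives, for $x_0\ge\alpha$ and $s>0$,
\[
f_-(x_0+s)<f_-(x_0)\,\frac{e^{-\eps s}-\eps e^{-s}}{1-\eps}+f_-'(x_0)\,\frac{e^{-\eps s}-e^{-s}}{1-\eps}.
\]
The first fraction lies in $(0,1)$ and the second is positive. Together with the mirror argument for $f_+$, this proves
\begin{subequations}
\begin{align}
f_-'(x_0)\le0\quad&\Longrightarrow\quad f_-(x)<\max\{f_-(x_0),0\}\ \text{ for all } x>x_0,\label{eq:right}\\
f_+'(x_0)\ge0\quad&\Longrightarrow\quad f_+(x)<\max\{f_+(x_0),0\}\ \text{ for all } x<x_0.\label{eq:left}
\end{align}
\end{subequations}

We claim that $f_-$ and $f_+$ are positive on $[\alpha,\beta]$. In other words, each group repels throughout the gap, even though the potential contains attraction.

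Suppose first that $f_+(\beta)\le0$. If $f_+'(\beta)\ge0$, then \eqref{eq:left} makes $f_+$ negative on $(-\infty,\beta)$, contrary to \eqref{eq:carry}. So $f_+'(\beta)<0$, and $\psi(\beta)\ge0$ gives $f_-'(\beta)<0$. Also $f_-(\beta)=g+f_+(\beta)\le g$. By \eqref{eq:right}, $f_-<g$ on $(\beta,\infty)$. This again contradicts \eqref{eq:carry}, since $\mu_+$ has no atom at $\beta$. Hence $f_+(\beta)>0$.

If $f_+$ had a zero in $[\alpha,\beta)$, we could apply \eqref{eq:left} at the largest one. We would get $f_+\le0$ on $(-\infty,\alpha]$, contrary to \eqref{eq:carry}. So $f_+>0$ on $[\alpha,\beta]$. It follows that $f_-=g+f_+>0$ at both $\alpha$ and $\beta$. Applying \eqref{eq:right} at a first zero shows that $f_-$ cannot vanish in between. This proves the claim.

Finally, apply $\partial_z-1-\eps$ to \eqref{eq:ode}. With $\gamma=1+\eps+\eps^2$,
\[
\chi'''-\gamma\chi'-\eps(1+\eps)\chi=(1+\eps)T-T'>0 .
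\]
Integrating against $\mu_-$ and $\mu_+$ and adding, we obtain
\[
\gamma\psi-\psi''>\eps(1+\eps)(f_-+f_+)>0\quad\text{on }(\alpha,\beta).
\]
Thus $\psi$ cannot have a nonpositive interior minimum. It is nonnegative at both endpoints, so it is positive inside. But $\int_\alpha^\beta\psi\,dx=\Lambda'(\beta)-\Lambda'(\alpha)=0$. This contradiction shows that $S$ is an interval $[a,b]$.

\subsection{The airborne density}

We have $\psi=0$ almost everywhere on $[a,b]$. By \eqref{eq:log}, the logarithmic potential of $\rho$ agrees almost everywhere there with a function in $H^2(a,b)$. Put $x=\frac{a+b}2+\frac{b-a}2\cos\theta$. That function becomes an even $2\pi$-periodic $H^2$ function of $\theta$. Let $c_j=\int\cos j\theta\,d\rho$. The expansion
\[
\log|\cos\theta-\cos\theta'|=-\log2-2\sum_{j\ge1}\frac{\cos j\theta\,\cos j\theta'}{j}
\]
shows that its cosine coefficients are $-2c_j/j$. Hence $\sum j^2c_j^2<\infty$, so $\sum|c_j|<\infty$, and $\rho$ has a continuous density with respect to $d\theta$.

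We collect the conclusions of this section.

\medskip\noindent\textbf{Result 1 (shape).} \emph{Let $0\le G<1$, $L>1$, and $g,M>0$.}
\begin{itemize}\itshape
\item Every diffuse equilibrium, and in particular every swarm minimizer, is either $M\delta_0$ or a bubble
\begin{equation}\label{eq:bubble}
\mu=m\delta_0+\frac{w(x)}{\sqrt{(x-a)(b-x)}}\,\mathbf 1_{(a,b)}(x)\,dx,\qquad m>0,\quad 0<a<b,
\end{equation}
with $w$ continuous on $[a,b]$.
\item If $M>M_2$, then every global minimizer is a bubble.
\end{itemize}

\section{Classification of equilibria with a repulsive social force}\label{sec:class}

From here on we take $G=0$, as in \cite[Section 5]{BT}, and we determine all bubbles. Set $k(z)=2K_0(|z|)$. This function is positive, decreasing, and strictly convex on $(0,\infty)$, and
\begin{equation}\label{eq:k}
Q''=Q-k,\qquad Q=\tfrac12e^{-|\cdot|}*k,\qquad 0<Q\le2,\qquad \int_\R Q=\int_\R k=2\pi .
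\end{equation}
Also $\chi>0$ on $(0,\infty)$, and $\widehat Q(\omega)=2\pi(1+\omega^2)^{-3/2}>0$. Thus $\|\eta\|^2=\iint Q(x-y)\,d\eta(x)\,d\eta(y)$ defines a norm on finite signed measures.

\subsection{Behavior at the edges of the swarm}\label{sec:edge}

For a bubble, let $\lambda$ be the value of $\Lambda$ on $[a,b]$, and define
\[
v=k*\mu,\qquad \varphi=\Lambda-\lambda,\qquad p=\lambda-gx-v .
\]
By \eqref{eq:k}, $\varphi''-\varphi=p$. Extend $v$ to the plane by
\[
v(x,y)=2\int K_0\bigl(\sqrt{(x-t)^2+y^2}\,\bigr)\,d\mu(t).
\]
Then $(1-\Delta)v=4\pi\mu$, where $\mu$ is regarded as a measure on the axis $y=0$. By \eqref{eq:bubble} the density of $\rho$ is in $L^{3/2}$, so $v$ is continuous except at the origin, where it tends to $+\infty$. It vanishes at infinity. In particular, $p=0$ on all of $[a,b]$. Since $k$ is strictly convex, $p$ is strictly concave on $(0,a)$ and on $(b,\infty)$.

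Consider $P(x,y)=(\lambda-gx)\cosh y-v(x,y)$. It is even in $y$, vanishes on the slit $[a,b]\times\{0\}$, and solves $\Delta P=P$ away from the slit and the origin. By odd reflection it is smooth up to either side of the open slit, where $\partial_yP(x,0^+)=2\pi\rho(x)$. Take polar coordinates at an edge $x_e\in\{a,b\}$, with the slit at $\theta=\pm\pi$. Separation of variables gives, for small $r$,
\[
P=\sum_{j\ge0}d_j\,I_{j+1/2}(r)\cos\bigl((j+\tfrac12)\theta\bigr).
\]
The series converges geometrically and may be differentiated term by term. So there is a constant $\kappa_{x_e}$ such that, at distance $r$ from the edge,
\begin{equation}\label{eq:edge}
p=\kappa_{x_e}\sqrt r+O(r^{3/2})\ \text{ outside }[a,b],\qquad
\rho=\frac{\kappa_{x_e}}{4\pi\sqrt r}+O(\sqrt r)\ \text{ inside }[a,b].
\end{equation}
Since $\rho\ge0$, we have $\kappa_a,\kappa_b\ge0$. We call the bubble \emph{strict} if $\kappa_a>0$ and \emph{marginal} if $\kappa_a=0$.

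Below the airborne layer, $\varphi(x)=\int_x^a\sinh(t-x)\,p(t)\,dt$. For a strict bubble, $p>0$ just below $a$. Hence
\begin{equation}\label{eq:strict}
\varphi'<0\ \text{ on }[c,a)\quad\text{for some }c\in(0,a)\qquad\text{(strict case)}.
\end{equation}
For a marginal bubble, $p(a)=p'(a^-)=0$. Strict concavity then gives
\begin{equation}\label{eq:marginal}
p<0,\quad p'>0,\quad \varphi<0,\quad\varphi'>0\ \text{ on }(0,a)\qquad\text{(marginal case)}.
\end{equation}
Above the layer, $\psi=\varphi+p$ vanishes at $b$ and at infinity, and $\psi-\psi''=k''*\mu>0$. So $\psi>0$ there, and for every bubble
\begin{equation}\label{eq:top}
\varphi>0,\quad \varphi'>0\ \text{ on }(b,\infty).
\end{equation}
It follows that $\kappa_b>0$, since otherwise the argument for \eqref{eq:marginal} would give $\varphi<0$ above $b$. Recalling that $\Lambda'(0)>0$, we see that a bubble is a swarm minimizer exactly when it is strict.

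\subsection{A comparison principle}\label{sec:comp}

Let $\mu_1$ and $\mu_2$ be bubbles of the same total mass, with subscripts on all associated quantities. Suppose that
\begin{itemize}
\item $m_1\ge m_2$, and
\item either $a_1\le a_2$ or $\mu_1$ is marginal.
\end{itemize}
We show that then $\mu_1=\mu_2$.

We use the following minimum principle. Let $O\subset\R^2$ be open, and let $f:\overline O\to(-\infty,\infty]$ be continuous and vanish at infinity. If $(1-\Delta)f\ge0$ in $O$ and $f\ge d$ on $\partial O$, then $f\ge\min\{d,0\}$ in $O$. This holds because $f$ would be strictly superharmonic near a negative interior minimum.

Put $\eta=\mu_1-\mu_2$, $u=Q*\eta$, $v=v_1-v_2$, and $d=\lambda_1-\lambda_2$. Then
\[
\eta\ge0\ \text{ on }(-\infty,a_2),\qquad\text{and}\qquad v=d-p_1,\quad u=d+\varphi_1\ \text{ on }[a_2,b_2].
\]
If $b_1\ge a_2$, let $J=[a_2,\min\{b_1,b_2\}]$. Either $p_1=\varphi_1=0$ on $J$, or \eqref{eq:marginal} applies to $\mu_1$. In both cases,
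\begin{equation}\label{eq:onJ}
v\ge d,\qquad u\le d,\qquad v\text{ is nonincreasing},\qquad u'\ge0\qquad\text{on }J .
\end{equation}
If $b_1<a_2$, let $J=\{a_2\}$. The last two properties in \eqref{eq:onJ} still hold, by \eqref{eq:top}. We now distinguish two cases.

Suppose first that $b_1\ge b_2$. Then $\eta\ge0$ outside $J$, and the minimum principle on $\R^2\setminus(J\times\{0\})$ gives $v\ge\min\{d,0\}$. If $d<0$, then $v\ge d$ everywhere and $v\to0$ at infinity. This makes $u=\frac12e^{-|\cdot|}*v$ strictly greater than $d$, contrary to \eqref{eq:onJ}. So $d\ge0$ and $v\ge0$. But $\int v(x,0)\,dx=2\pi\eta(\R)=0$. Hence $k*\eta=0$, and $\eta=0$ because $\widehat k>0$.

Suppose instead that $b_1<b_2$. To the right of $J$, the measure $\eta$ is nonpositive and not zero. Let $\xi$ be the midpoint of $J$, and consider
\[
f(x,y)=v(x,y)-v(2\xi-x,y),\qquad x\le\xi .
\]
This function vanishes on the line $x=\xi$ and is nonnegative on the left half of $J$. In the rest of the half-plane it satisfies $(1-\Delta)f\ge0$, because $\eta$ is nonnegative to the left of $J$ and nonpositive to the right. So $f\ge0$. On the other hand,
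\[
0\le u'(\xi)=-\frac12\int_0^\infty e^{-s}f(\xi-s,0)\,ds .
\]
Thus $v(\cdot,0)$ is symmetric about $\xi$, and so is $\eta$. This is incompatible with the signs of $\eta$ on the two sides of $J$, so this case cannot occur.

The comparison principle has two consequences for bubbles of the same total mass:
\begin{equation}\label{eq:order}
m_1=m_2\ \Longrightarrow\ \mu_1=\mu_2,\qquad\qquad
m_1>m_2\ \Longrightarrow\ a_1>a_2\ \text{ and $\mu_1$ is strict}.
\end{equation}

\subsection{The curve of bubbles}\label{sec:curve}

Let $\mathcal B$ be the set of $m\in(0,M)$ for which there is a bubble of total mass $M$ and grounded mass $m$. By \eqref{eq:order} this bubble is unique, and we denote it by $\bmu_m$. We also set $\bmu_M=M\delta_0$.

At the lower edge of a bubble, the airborne layer pushes downward, so
\begin{equation}\label{eq:lower}
g=(\chi*\mu)(a)<m\chi(a).
\end{equation}
Hence $\mathcal B\subset(M_1,M)$. In particular, there are no bubbles when $M\le M_1$. Assume now that $M>M_1$.

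We first show that $\mathcal B$ is closed in $(0,M)$. By \eqref{eq:lower}, $a$ lies in the compact set $\{\chi\ge g/M\}\subset(0,\infty)$. On $[a,b]$ we have $0<v=U=\lambda-gx\le2M$. This gives $b-a\le2M/g$. It also gives $\rho(I)\le2M/k(r)$ for every interval $I$ of length $r$. Thus every sequence of bubbles has a weakly convergent subsequence whose limit is diffuse and has the limiting grounded mass. The limit is an equilibrium because the velocities converge uniformly. By Result 1, $\mathcal B$ is closed. By uniqueness, $m\mapsto\bmu_m$ is weakly continuous.

Next we show that strict bubbles, and the grounded state, can be continued. Let $\bmu_{m_0}$ be a strict bubble or $M\delta_0$. Choose $c$ as in \eqref{eq:strict} in the first case, and with $M\chi(c)>g$ in the second. In either case
\begin{equation}\label{eq:floor}
\Lambda'(c)<0,\qquad\text{and}\qquad \Lambda=\min_{[c,\infty)}\Lambda\ \text{ on }\supp\rho .
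\end{equation}
For $m<M$, minimize $W$ over swarms with grounded mass $m$ and airborne part supported in $[c,\infty)$. As in Section \ref{sec:min}, a minimizer $\mu^m$ exists and satisfies the second condition in \eqref{eq:floor}. Conversely, by \eqref{eq:expand}, if $\mu$ satisfies that condition and $\nu$ is any competitor, then
\begin{equation}\label{eq:coercive}
W[\nu]-W[\mu]\ge\tfrac12\|\nu-\mu\|^2 .
\end{equation}
So the condition determines the minimizer uniquely.

The airborne support of $\mu^m$ lies in $[c,c+2M/g]$, because $gx\le\Lambda(x)\le\Lambda(c)\le2M+gc$ there. Any weak limit of $\mu^m$ as $m\to m_0$ satisfies the same characterizing condition, and so equals $\bmu_{m_0}$. For $m$ near $m_0$, the velocity of $\mu^m$ at $c$ is therefore positive, and $c$ is not in its support. Every point of its airborne support is then an interior local minimum of $\Lambda$. As in Section \ref{sec:min}, $\mu^m$ is a diffuse equilibrium. Hence $m\in\mathcal B$ and $\mu^m=\bmu_m$.

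Taking $m_0=M$ shows that $\mathcal B$ contains an interval $(M-\delta,M)$. Being closed and contained in $(M_1,M)$, the set $\mathcal B$ has a least element $m_c>M_1$. The bubble $\bmu_{m_c}$ is marginal, since otherwise it could be continued to smaller $m$. All other bubbles are strict by \eqref{eq:order}. So $\mathcal B\cap(m_c,M)$ is nonempty, open, and closed in $(m_c,M)$. We conclude that $\mathcal B=[m_c,M)$.

\subsection{The global minimizer}

Let $D(m)=\Lambda(0)-\lambda$ for the bubble $\bmu_m$. Near any point of $(m_c,M)$, the bubbles solve the constrained problems above with a common $c$. For two such bubbles, \eqref{eq:floor} gives
\[
0<\|\bmu_m-\bmu_{m'}\|^2=\int(\Lambda_m-\Lambda_{m'})\,d(\bmu_m-\bmu_{m'})\le(m-m')\,[D(m)-D(m')].
\]
So $D$ is strictly increasing on $(m_c,M)$.

By \eqref{eq:expand} and the positivity of $\widehat Q$, the global minimizer is unique, and it is $M\delta_0$ exactly when $M\le M_2$. For $M>M_2$ it is a strict bubble with $D=0$.

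The global minimizer also solves the full two-dimensional problem with any horizontal period. Indeed, its horizontally uniform extension has the same function $\Lambda$. The periodization of $e^{-|\mathbf x|}$ is strictly positive definite, since the planar Fourier transform of $e^{-|\mathbf x|}$ is positive. Thus the planar version of \eqref{eq:expand} shows that every other periodic swarm with the same mass per period has larger energy.

We have now found every diffuse equilibrium.

\medskip\noindent\textbf{Result 2 (classification).} \emph{Let $G=0$.}
\begin{itemize}\itshape
\item If $M\le M_1$, the only diffuse equilibrium is $M\delta_0$.
\item If $M>M_1$, there is $m_c\in(M_1,M)$ such that the diffuse equilibria are exactly the continuous curve $\bmu_m$, $m_c\le m\le M$. The gap is strictly increasing in $m$ on $[m_c,M)$.
\item The swarm minimizers on this curve are those with $m>m_c$. For $m_c<m<M$, the airborne density has an inverse square root singularity at both edges. For $m=m_c$, it is singular at the top and vanishes at the bottom.
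\item The difference $\Lambda(0)-\lambda$ is strictly increasing on $(m_c,M)$. If $M>M_2$, it vanishes at exactly one value $m_*$, and $\bmu_{m_*}$ is the unique global minimizer.
\end{itemize}

\section{Convergence to equilibrium}\label{sec:dyn}

We now show that the equilibria of Result 2 account for the long-time behavior of all diffuse swarms. Three facts drive the proof: grounded mass never takes off, repulsion prevents airborne atoms from forming even in infinite time, and the grounded mass determines the equilibrium.

\subsection{Lagrangian formulation}

Let the initial swarm $\mu(0)$ have finite first moment. Write it as the image of Lebesgue measure on $(0,M)$ under a nondecreasing function $X_0$. The position $X(t,\alpha)$ of the member with label $\alpha$ obeys $\partial_tX=V(t,X)$ in the air, where $V(t,\cdot)=\chi*\mu(t)-g$ and $\mu(t)$ is the image of Lebesgue measure under $X(t,\cdot)$. As in \cite{TBLT,BT}, a grounded member whose computed velocity is negative stays at rest. For repulsive interactions this is always the case, because
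\begin{equation}\label{eq:stick}
V(t,0)=-g-\int\chi(y)\,d\mu(t)(y)\le-g .
\end{equation}

To construct the solution, write $Y^+=\max\{Y,0\}$ and solve
\[
\partial_tY(t,\alpha)=\int_0^M\chi\bigl(Y^+(t,\alpha)-Y^+(t,\beta)\bigr)\,d\beta-g,\qquad Y(0,\cdot)=X_0 .
\]
This is an ordinary differential equation for $Y-X_0$ in the Banach space of bounded Borel functions, with a bounded log-Lipschitz right-hand side. By Osgood's theorem in Banach spaces \cite[Theorem 3.2]{BCD}, such an equation has a unique solution, which is global because the right-hand side is bounded. By \eqref{eq:stick}, $X=Y^+$ obeys the rule above. Every solution of the rule arises in this way, by continuing landed trajectories with velocity $V(t,0)$. Uniqueness for the scalar equation shows that airborne trajectories neither meet nor cross.

Differentiating the energy gives, for almost every $t$,
\begin{equation}\label{eq:diss}
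\frac{d}{dt}W[\mu(t)]=-\int_{\{X>0\}}V\bigl(t,X(t,\alpha)\bigr)^2\,d\alpha .
\end{equation}

\subsection{Long-time behavior}

Assume that $\mu(0)$ is diffuse, so that $X_0$ is strictly increasing where it is positive. The grounded mass is nondecreasing and has a limit $m_\infty$. Members with $\alpha<m_\infty$ land in finite time, and those with $\alpha>m_\infty$ never land. By \eqref{eq:stick} and the uniform continuity of $\chi$, there is $\delta>0$ such that $V\le-g/2$ on $[0,\delta]$ at all times. A member that enters this interval lands. Hence
\begin{equation}\label{eq:aloft}
X(t,\alpha)>\delta\quad\text{for all }t\ge0\text{ and }\alpha>m_\infty .
\end{equation}

Next fix $m_\infty<\alpha<\beta<M$, and let $s(t)=X(t,\beta)-X(t,\alpha)>0$. By \eqref{eq:k}, $\partial_xV=k*\mu-Q*\mu$. Between the two trajectories, the mass $\beta-\alpha$ that they enclose gives $k*\mu\ge(\beta-\alpha)k(s)$. Therefore
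\[
\dot s\ge s\,\bigl[(\beta-\alpha)\,k(s)-2M\bigr].
\]
Since $k(s)\to\infty$ as $s\to0$, it follows that
\begin{equation}\label{eq:sep}
X(t,\beta)-X(t,\alpha)\ge\min\left\{s(0),\ k^{-1}\!\left(\frac{2M}{\beta-\alpha}\right)\right\}>0\quad\text{for all }t\ge0 .
\end{equation}

Consider now the function $\int_{m_\infty}^MV(t,X(t,\alpha))^2\,d\alpha$. It is integrable in time, by \eqref{eq:diss} and $W\ge0$. It is also uniformly continuous, because speeds are bounded and $\chi$ is uniformly continuous. So it tends to zero.

The energy bounds $\int X\,d\alpha$ uniformly in time. By Helly's theorem, every sequence $t_n\to\infty$ has a subsequence along which $X(t_n,\cdot)$ converges pointwise to a finite limit. The corresponding swarms converge weakly. By \eqref{eq:aloft}, the limiting swarm has grounded mass exactly $m_\infty$. By \eqref{eq:sep}, it is diffuse. Its velocity is continuous and vanishes almost everywhere with respect to its airborne part, so it is an equilibrium. By Result 2, it is $\bmu_{m_\infty}$. The limit does not depend on the sequence, so the whole solution converges.

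\subsection{Stability of strict bubbles}

Fix $m\in(m_c,M)$, and choose $c$ as in \eqref{eq:strict}. The velocity of $\bmu_m$ at $c$ is positive. For any swarm $\nu$ of mass $M$, the Cauchy--Schwarz inequality gives
\[
|Q*(\nu-\bmu_m)|\le\sqrt2\,\|\nu-\bmu_m\| .
\]
The derivatives of these functions are uniformly equicontinuous. Hence the derivatives are also uniformly small when $\|\nu-\bmu_m\|$ is small. By \eqref{eq:coercive}, there is $e_0>0$ such that $V(c)>0$ for every swarm with grounded mass $m$, airborne support in $[c,\infty)$, and energy less than $W[\bmu_m]+e_0$.

Start a solution from such a swarm. As long as its airborne support stays in $[c,\infty)$, the energy inequality keeps $V(t,c)$ positive. By continuity in time, no trajectory can ever pass below $c$. Thus $m_\infty=m$, and \eqref{eq:coercive} holds for all time.

These arguments establish the following.

\medskip\noindent\textbf{Result 3 (dynamics).} \emph{Let $G=0$, and let $\mu(0)$ be diffuse with finite first moment.}
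\begin{itemize}\itshape
\item As $t\to\infty$, $\mu(t)$ converges weakly to $\bmu_{m_\infty}$, where $m_\infty$ is the total mass that is eventually grounded. If $M\le M_1$, then $m_\infty=M$. Otherwise $m_c\le m_\infty\le M$.
\item For each $m\in(m_c,M)$, there are $c\in(0,a)$ and $e_0>0$ with the following property. If $\mu(0)$ has grounded mass $m$, airborne support in $[c,\infty)$, and energy less than $W[\bmu_m]+e_0$, then $\mu(t)\to\bmu_m$, and
\[
\|\mu(t)-\bmu_m\|^2\le2\bigl(W[\mu(0)]-W[\bmu_m]\bigr)\quad\text{for all }t\ge0 .
\]
\end{itemize}
The second statement covers all sufficiently small displacements of the airborne layer that do not create atoms.

\section{Large swarms}\label{sec:large}

When $M$ is large, the two edges of the airborne layer are far apart, and each can be resolved explicitly. Dividing $\mu$ by $g$, we may take $g=1$. We write $\ell=b-a$.

\subsection{Preliminary bounds}

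By \eqref{eq:top}, $U\ge\lambda-x$ on $[a,\infty)$. Since $\int U=2\pi M$ and $U(b)=\lambda-b>0$, we get
\[
\ell<\lambda-a\le\sqrt{4\pi M}.
\]
From \eqref{eq:lower} and the exponential decay of $\chi$, we have $a=O(\log M)$. The global minimizer satisfies $2m_*\le U(0)=\lambda$, so $m_c<m_*=O(\sqrt M)$.

We may therefore restrict attention to bubbles with $m\le M/2$. Integrating $v=\lambda-x$ over $[a,b]$ gives
\[
\ell\sqrt{4\pi M}\ \ge\ \int_a^b(k*\rho)\,dx\ \ge\ \frac M2\int_0^\ell k\ \ge\ \frac M2\,k(1)\min\{\ell,1\}.
\]
For large $M$, it follows that $\ell$ is at least a constant times $\sqrt M$. Below, $\simeq$ denotes equality up to an error $O(e^{-c_0\sqrt M})$, with $c_0>0$, uniformly over these bubbles.

\subsection{Wiener--Hopf solution}

Define
\[
h(x)=2\sqrt{x/\pi}\;e^{-x}\quad(x>0),\qquad H(x)=\int_0^xh,\qquad \Phi(a)=\int_0^ah(x)\,[h(x)-h(a)]\,dx,
\]
and set $h=0$ for $x\le0$. Then $\int h=1$, $\int xh=3/2$, and $\widehat h=(1+i\omega)^{-3/2}$. The factorization $\widehat Q=2\pi|\widehat h|^2$ gives
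\[
U(x)=\int_0^\infty h(s)A(x+s)\,ds=\int_0^\infty h(s)B(x-s)\,ds,
\]
where
\[
A(x)=2\pi\int h(x-y)\,d\mu(y),\qquad B(x)=2\pi\int h(y-x)\,d\mu(y).
\]
Both functions are continuous. Moreover, $A=2\pi mh$ on $[0,a]$, and $B(b)=0$.

Let $E(x)=A(x)-(\lambda+\frac32-x)$, so that $\varphi(x)=\int_0^\infty h(s)E(x+s)\,ds$. The convolution of $h$ with $(\pi s)^{-1/2}e^{-s}$ is $se^{-s}$. Hence
\[
E(x)=(1-\partial_x)^2\int_0^\infty\frac{e^{-s}}{\sqrt{\pi s}}\,\varphi(x+s)\,ds .
\]
Since $\varphi=0$ on $[a,b]$, this becomes the first of the following formulas, and the mirror argument gives the second:
\begin{align*}
E(x)&=\frac3{4\sqrt\pi}\int_b^\infty\frac{e^{x-t}\varphi(t)}{(t-x)^{5/2}}\,dt, && a\le x<b,\\
B(x)-(\lambda-\tfrac32-x)&=\frac3{4\sqrt\pi}\int_{-\infty}^a\frac{e^{t-x}\varphi(t)}{(x-t)^{5/2}}\,dt, && a<x\le b .
\end{align*}
Both $\varphi(x)$ and $E(x)$ are $O(M+|x|)$ on the whole line. Thus $E\simeq0$ and $E'\simeq0$ on the lower half of $[a,b]$. Splitting at the midpoint of $[a,b]$ also shows that $\int_a^\infty(h+|h'|)\,|E|\,dx\simeq0$.

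We now read off the equations for the bubble. Evaluating the second formula at $b$ and the first at $a$ gives
\begin{equation}\label{eq:wh1}
\lambda\simeq b+\tfrac32,\qquad 2\pi mh(a)\simeq\lambda+\tfrac32-a\simeq\ell+3 .
\end{equation}
Next, $U'(0)=-\int_0^\infty h'A\,dx$. Splitting this integral at $a$ and using \eqref{eq:wh1}, we find
\[
U'(0)\simeq-\pi mh(a)^2+2\pi mh(a)^2-[1-H(a)].
\]
The force balance \eqref{eq:weight} becomes
\begin{equation}\label{eq:wh2}
M\simeq\pi m^2h(a)^2+mH(a).
\end{equation}
By \eqref{eq:edge}, $A(a+r)=2\pi mh(a+r)+\frac{\sqrt\pi}2\kappa_ar+O(r^2)$ as $r\downarrow0$. Comparing this with $E'(a)\simeq0$ yields
\begin{equation}\label{eq:wh3}
\tfrac{\sqrt\pi}{2}\,\kappa_a\simeq-1-2\pi mh'(a).
\end{equation}
Finally, $\Lambda(0)-\lambda=\varphi(0)\simeq\int_0^ahE\,dx$, and so
\begin{equation}\label{eq:wh4}
\Lambda(0)-\lambda\simeq2\pi m\,\Phi(a)-\int_0^aH(x)\,dx .
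\end{equation}

\subsection{The marginal bubble and the global minimizer}

By \eqref{eq:wh2}, $m$ is at least a constant times $\sqrt M$. Since $\kappa_a\ge0$, equation \eqref{eq:wh3} forces $h'(a)<0$. As $h'(a)=h(a)(\frac1{2a}-1)$, this means $a>\frac12$.

The function $\Phi$ satisfies $\Phi(0)=0$, $\Phi'=-h'H$, and $\Phi(\infty)>0$. It therefore has a unique positive zero $a_\infty$, which is simple and exceeds $\frac12$. For the global minimizer, the left side of \eqref{eq:wh4} vanishes. This gives $\Phi(a)=O(M^{-1/2}\log M)$, so $a\to a_\infty$. Using \eqref{eq:wh4} again with $a$ bounded, we get $a=a_\infty+O(M^{-1/2})$.

The marginal bubble has a smaller gap by \eqref{eq:order}, so its gap is bounded too. Setting $\kappa_a=0$ in \eqref{eq:wh3} gives $a=\frac12+O(M^{-1/2})$. In both cases \eqref{eq:wh2} gives $mh(a)=\sqrt{M/\pi}+O(1)$, and \eqref{eq:wh1} then determines $b$. Noting that $h(\frac12)=\sqrt{2/(\pi e)}$ and restoring $g$, we arrive at our last result.

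\medskip\noindent\textbf{Result 4 (large swarms).} \emph{Let $G=0$ and $M/g\to\infty$.}
\begin{itemize}\itshape
\item In units with $g=1$, all bubbles with $m\le M/2$ satisfy \eqref{eq:wh1}--\eqref{eq:wh4}, with error $O(e^{-c_0\sqrt M})$.
\item The marginal bubble has
\[
m_c=\sqrt{egM/2}+O(g),\qquad a=\tfrac12+O\bigl(\sqrt{g/M}\,\bigr).
\]
\item The global minimizer has
\[
m_*=\frac{\sqrt{gM/\pi}}{h(a_\infty)}+O(g),\qquad a=a_\infty+O\bigl(\sqrt{g/M}\,\bigr),
\]
where $a_\infty$ is the unique positive solution of $\int_0^axe^{-2x}\,dx=\sqrt a\,e^{-a}\int_0^a\sqrt x\,e^{-x}\,dx$.
\item For both, the top of the swarm is at $b=\sqrt{4\pi M/g}+O(1)$.
\end{itemize}

Evaluating these expressions gives $a_\infty\approx0.852$, $m_c\approx1.17\sqrt{gM}$, and $m_*\approx1.27\sqrt{gM}$. As a consistency check, take $g=1$ and $M=15$ and drop the remainders in \eqref{eq:wh2}--\eqref{eq:wh4}. A hand calculation gives grounded fractions of about $29.2\%$ for the marginal bubble and $31.7\%$ for the global minimizer. At these parameters, Bernoff and Topaz report stable bubbles with fractions $29.5\%$ and $32.5\%$. They find $\Lambda(0)<\lambda$ for the first and $\Lambda(0)>\lambda$ for the second, as our values predict.

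\section{Conclusions}

We have shown that the bubble is the only possible shape of a stable, partly airborne swarm in the quasi-two-dimensional locust model. This holds for every Morse potential with short-range repulsion. The gap follows from the balance of forces on the whole swarm. The connectedness of the airborne layer follows from the same balance applied to its upper part.

For repulsive interactions, the continuum of states seen numerically in \cite{BT} is a single curve that contains every diffuse equilibrium. It runs from the grounded state to a marginal bubble, whose density vanishes at its lower edge. Every diffuse swarm with finite mean height converges to a point of this curve, and the limit is determined by how much mass lands. The airborne density is unbounded at its top edge, in contrast to the finite jumps of the one-dimensional solutions in \cite{BT}. For large swarms, the marginal bubble and the global minimizer have grounded mass of order $\sqrt{gM}$ and gaps of order one.

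Some questions remain. With attraction we have determined the shape of the equilibria, but not their number or the long-time dynamics. We have not obtained a rate of convergence, or a formula for $m_\infty$ in terms of the initial data. It is natural to conjecture that a swarm released from a great height ends near the marginal bubble, but we have not proved this. Swarms of finite horizontal extent, and their rolling motion in wind, lie outside the present analysis.

\end{document}
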